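\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$C^*$-Extreme Maps and Toeplitz Operators]{On $C^*$-Extreme Maps of a Commutative $C^*$-Algebra and Toeplitz Operators}
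\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregg showed that a $C^*$-extreme unital positive map from $C(X)$ to $\cB(\cH)$ satisfies a spectral condition, and deduced that it is multiplicative if its values are compact perturbations of scalars. We determine all $C^*$-extreme maps whose values commute modulo the compact operators: each is the direct sum of a $*$-homomorphism and multiples of mutually singular Toeplitz maps. We also show that Gregg's conclusion holds for a $C^*$-algebra containing the compact operators exactly when that algebra is scattered, and for a von Neumann algebra exactly when it is finite. For separable $\cH$ or metrizable $X$, we replace the spectral condition by a complete description of the operators that occur as values of the associated operator-valued measure. An example shows that this description fails if both countability assumptions are dropped.
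\end{abstract}

\maketitle

Farenick and Morenz \cite{FM} introduced $C^*$-extreme points for unital completely positive maps. They proved that the $C^*$-extreme maps from $C(X)$ into $M_n$ are the $*$-homomorphisms, and that this fails in infinite dimensions, because Arveson's map \cite{Arv} sending $f\in C(\T)$ to the Toeplitz operator $T_f$ is $C^*$-extreme. Gregg \cite{Gr} found that each value of the operator-valued measure of a $C^*$-extreme map is a projection or has spectrum $[0,1]$, and that either no point or every point of $(0,1)$ is an eigenvalue. She used this to prove that a $C^*$-extreme map into $\cK^+=\cK+\C I$, where $\cK$ denotes the compact operators, is multiplicative. Banerjee, Bhat and Kumar \cite{BBK} reached the same conclusion for maps with commutative range and for atomic measures. Bhat and Kumar \cite{BK}, building on Farenick and Zhou \cite{FZ}, related $C^*$-extremity to factorization in operator algebras. Recently Giannakis, Montgomery and Russell \cite{GMR} obtained multiplicativity for maps into a finite von Neumann algebra, for the variant of the definition in which the coefficients and the implementing unitaries lie in that algebra.

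Our principal result is Theorem~\ref{main}, which classifies the $C^*$-extreme maps whose range is commutative modulo $\cK$. It shows that all of them are assembled from $*$-homomorphisms and Arveson's example. Theorem~\ref{range} decides exactly which algebras can replace $\cK^+$ in Gregg's theorem, among von Neumann algebras, among $C^*$-algebras containing $\cK$, and among type I algebras taken in all their representations. Neither result assumes separability. Theorem~\ref{spec} sharpens the spectral condition to a necessary and sufficient condition on the operator, for separable $\cH$ or metrizable $X$; in particular, eigenvalues in $(0,1)$ never occur there. Example~\ref{nonsep} shows that they do occur in general.

In what follows $X$ denotes a compact Hausdorff space, $\cH$ a Hilbert space of arbitrary dimension, and $[\,\cdot\,]$ closed linear span. A superscript $(n)$ denotes the direct sum of $n$ copies.

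\begin{definition}
Let $S_\cH(C(X))$ be the set of unital positive maps $C(X)\to\cB(\cH)$, and write $\sim$ for unitary equivalence. A map $\phi\in S_\cH(C(X))$ is \emph{$C^*$-extreme} if every decomposition
\begin{equation}\label{comb}
\phi=t_1^*\psi_1t_1+\dots+t_n^*\psi_nt_n,
\end{equation}
with $\psi_i\in S_\cH(C(X))$ and $t_i\in\cB(\cH)$ invertible, has $\psi_i\sim\phi$ for all $i$.
\end{definition}

We first recall some dilation theory. Every $\phi\in S_\cH(C(X))$ has a minimal dilation, unique up to unitary equivalence. This is a representation $\pi$ on a space $\cG\supseteq\cH$ with $\cG=[\pi(C(X))\cH]$ and $\phi(f)=P\pi(f)|_\cH$, where $P$ is the projection onto $\cH$. The minimal dilation of a direct sum is the direct sum of the minimal dilations. Put
$$Z=\pi(C(X))'',\qquad M=Z'.$$
The regular spectral measure of $\pi$ extends $\pi$, and hence $\phi$, to bounded Borel functions, and unitary equivalences persist under this extension. The operator-valued measure of $\phi$ is $\mu_\phi(F)=\phi(\chi_F)$. We usually write $f$ for $\pi(f)$. For $f\in Z$ let
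$$\Gamma_f=P^\perp f|_\cH:\cH\to\cH^\perp .$$
For real $f$ we have $\Gamma_f^*\Gamma_f=\phi(f^2)-\phi(f)^2$, and $\phi$ is multiplicative if and only if this vanishes for every real $f\in C(X)$.

By Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv}, each term of \eqref{comb} has the form $t_i^*\psi_i(f)t_i=PDf|_\cH$ with $0\le D\in M$. Then $D^{1/2}t_i^{-1}$ is an isometry. Thus $D^{1/2}$ is bounded below on $\cH$, and $\psi_i$ is equivalent to the compression of $\pi$ to $D^{1/2}\cH$.

We say that $\cH$ \emph{has factorization} if for each invertible $b\in M$ there is a unitary $u\in M$ with $ub\cH=\cH$. This equation is equivalent to $u(b^*)^{-1}\cH^\perp=\cH^\perp$, so $\cH^\perp$ then has factorization too. The next proposition is known \cite{FZ,BK}; the short proof shows that it needs no separability.

\begin{proposition}\label{basic}
Let $\phi$ be $C^*$-extreme.
\begin{enumerate}
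\item If $\vartheta$ is a positive map with $c\phi\le\vartheta\le c'\phi$ for some $c,c'>0$, then $\vartheta(1)^{-1/2}\vartheta(\cdot)\vartheta(1)^{-1/2}\sim\phi$.
\item $\cH$ has factorization.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\varepsilon>0$, both terms of $\phi=\varepsilon\vartheta+(\phi-\varepsilon\vartheta)$ are positive maps taking $1$ to an invertible operator. Normalizing them gives a decomposition \eqref{comb}, and (1) follows. With $\vartheta(f)=Pb^*bf|_\cH$, part (1) says that the compression of $\pi$ to $b\cH$ is equivalent to $\phi$. Since $[Zb\cH]=\cG$, uniqueness of the minimal dilation provides $u$.
\end{proof}

As in \cite{Gr}, we often apply (1) with $\vartheta(f)=\phi(wf)$, where $w$ is a bounded Borel function with a positive lower bound. For any unital positive $\phi$ we write
$$\phi^w(f)=\phi(w)^{-1/2}\phi(wf)\phi(w)^{-1/2}.$$
Note that $(\phi^w)^v\sim\phi^{wv}$, since both are unital maps of the form $c^*\phi(wv\,\cdot)c$ with $c$ invertible.

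We now introduce the maps that appear in the classification.

\begin{definition}
Let $\gamma:C(X)\to L^\infty(\T)$ be a unital $*$-homomorphism with weak$^*$ dense range. The associated \emph{Toeplitz map} is $\tau_\gamma(f)=T_{\gamma(f)}\in\cB(H^2)$. Let $\nu_\gamma$ be the regular Borel measure on $X$ representing $f\mapsto\ip{\tau_\gamma(f)1}{1}$. A map has \emph{Toeplitz form} if it is unitarily equivalent to
\begin{equation}\label{form}
\rho\oplus\bigoplus_j\tau_{\gamma_j}^{(n_j)},
\end{equation}
where $\rho$ is a unital $*$-homomorphism, the $n_j$ are nonzero cardinals, and the measures $\nu_{\gamma_j}$ are mutually singular. Either part of \eqref{form} may be absent.
\end{definition}

No singularity is required between $\rho$ and the Toeplitz summands. The following extends \cite[Example 2]{FM}; related examples appear in \cite{BBK,BK}.

\begin{proposition}\label{suff}
Every map of Toeplitz form is $C^*$-extreme.
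\end{proposition}

\begin{proof}
The minimal dilation of \eqref{form} is $\rho\oplus\bigoplus_j\gamma_j^{(n_j)}$, where $\gamma_j$ acts on $L^2(\T)$. Restriction to the $j$th summand maps $Z$ onto $L^\infty(\T)$. Write its kernel as $Z(1-e_j)$, with $e_j$ a projection. Since $\gamma_j$ is the GNS representation of $\nu_{\gamma_j}$, the $\gamma_j$ are disjoint, so the $e_j$ are pairwise orthogonal. Hence they commute with $P$. Put $e_\infty=1-\sum e_j$, so that $e_\infty\cH=e_\infty\cG$.

Let $0\le D\in M$, with $D^{1/2}$ bounded below on $\cH$, and put $\cH'=D^{1/2}\cH$. We must show that the compressions of $Z$ to $\cH$ and to $\cH'$ are equivalent. Both subspaces split along the $e_j$ and $e_\infty$. We have $e_\infty\cH'=e_\infty\cH$, because $D^{1/2}$ is invertible on $e_\infty\cG$.

Let $z$ be the coordinate function in $Ze_j\cong L^\infty(\T)$. It leaves $e_j\cH$ and $e_j\cH'$ invariant, and $D^{1/2}$ is a similarity between the two restrictions. Similar isometries are unitarily equivalent: in their Wold decompositions the unitary parts are similar, hence equivalent, and the shift parts have the same multiplicity. A unitary intertwining the two isometries intertwines the compressions of $z^n$ for all $n\in\mathbb Z$, and therefore the compressions of all elements of $Ze_j$.
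\end{proof}

To sharpen the spectral condition we use a form of spectral averaging, a technique familiar from perturbation theory (see \cite{SW}). The lemma does not require $C^*$-extremity.

\begin{lemma}\label{avg}
Let $\phi\in S_\cH(C(X))$, and let $f$ be a real Borel function with $\sup|f|<\frac12$. For $0\le t\le1$ put $\phi_t=\phi^{e^{tf}}$, and let $E_t$ be the spectral measure of $\phi_t(f)$. If $k\in\cH^\perp$ and $S\subseteq\mathbb R$ is a Borel set of Lebesgue measure zero, then
$$E_t(S)\,\phi(e^{tf})^{-1/2}\,\Gamma_f^*k=0\quad\text{for almost every }t.$$
\end{lemma}

\begin{proof}
Put $y=\Gamma_f^*k$ and $y_t=\phi(e^{tf})^{-1/2}y$, and define a measure with compact support in $(-\frac12,\frac12)$ by
$$\nu(B)=\int_0^1t(1-t)\|E_t(B)y_t\|^2\,dt.$$
It suffices to show that $\nu$ is absolutely continuous.

Fix $\zeta=\lambda+i\varepsilon$ with $|\lambda|\le\frac12$ and $\varepsilon>0$, and put $x=f-\lambda$. Let $t=r-i\eta$ lie in the closed triangle with vertices $0$, $1$ and $(1-i)/2$. Then
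$$-\operatorname{Im}\bigl(e^{i\eta\lambda}e^{tf}(f-\zeta)\bigr)=e^{rf}(x\sin\eta x+\varepsilon\cos\eta x)\ge\tfrac14(\eta x^2+\varepsilon).$$
Since $\|xh\|\ge\|\Gamma_fh\|$ for $h\in\cH$, the operator $T(t)=\phi(e^{tf}(f-\zeta))$ satisfies
$$|\ip{T(t)h}{h}|\ge\tfrac14\bigl(\eta\|\Gamma_fh\|^2+\varepsilon\|h\|^2\bigr).$$
Thus $T(t)$ is invertible, and $G(t)=\ip{T(t)^{-1}y}{y}$ is holomorphic near the triangle. Taking $h=T(t)^{-1}y$ gives
$$\tfrac\eta4\|\Gamma_fh\|^2\le|G(t)|\le\|\Gamma_fh\|\,\|k\|,$$
so $\eta|G(t)|\le4\|k\|^2$.

For real $t$ we have $G(t)=\ip{(\phi_t(f)-\zeta)^{-1}y_t}{y_t}$. The two sloping sides of the triangle have total length $\sqrt2$, and on them $|t(1-t)|\le\sqrt2\,\eta$. By Cauchy's theorem,
$$\Bigl|\int\frac{d\nu(s)}{s-\zeta}\Bigr|=\Bigl|\int_0^1t(1-t)G(t)\,dt\Bigr|\le8\|k\|^2.$$
The bound is independent of $\zeta$, so Stieltjes inversion shows that $\nu$ has a bounded density.
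\end{proof}

Part (1) of the next theorem extends to $C^*$-extreme maps Rosenblum's theorem \cite{Ros60} that a nonscalar self-adjoint Toeplitz operator is absolutely continuous. The singular subspace of a self-adjoint operator is understood to include its eigenvectors. Let $A_0$ denote multiplication by the variable on $L^2[0,1]$.

\begin{theorem}\label{spec}
Let $\phi\in S_\cH(C(X))$ be $C^*$-extreme, and suppose that $\cH$ is separable or that $X$ is metrizable.
\begin{enumerate}
\item If $f$ is a bounded real Borel function and $h$ lies in the singular subspace of $\phi(f)$, then $\phi(g\circ f)h=g(\phi(f))h$ for every bounded Borel function $g$.
\item For every Borel set $F\subseteq X$ there are a projection $q$ and a cardinal $n\ge0$ such that $\mu_\phi(F)$ is unitarily equivalent to $q\oplus A_0^{(n)}$.
\end{enumerate}
Conversely, every operator $q\oplus A_0^{(n)}$ is unitarily equivalent to $\mu_\phi(F)$ for some $C^*$-extreme map $\phi$ on $C(\T)$ and some arc $F$.
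\end{theorem}

\begin{proof}
(1) We may assume that $\sup|f|<\frac12$. Fix a Lebesgue null Borel set $S$. For a unital positive map $\psi$, let $E_\psi$ be the spectral measure of $\psi(f)$, and consider the condition
\begin{equation}\label{cond}
E_\psi(S)\bigl(\psi(f^2)-\psi(f)^2\bigr)=0.
\end{equation}
It is preserved by direct sums and by unitary equivalence.

Suppose that $\psi$ acts on a separable space, and use the notation of Lemma~\ref{avg} for $\psi$. The map $\psi_t$ is obtained from the dilation of $\psi$ by means of the isometry $e^{tf/2}\psi(e^{tf})^{-1/2}$. Hence $\psi_t(f^2)-\psi_t(f)^2$ has kernel $\psi(e^{tf})^{1/2}\ker\Gamma_f$, and the closure of its range is $\psi(e^{tf})^{-1/2}[\operatorname{ran}\Gamma_f^*]$. Apply the lemma to countably many $k$ for which the vectors $\Gamma_f^*k$ are dense in $\operatorname{ran}\Gamma_f^*$. It follows that $\psi_t$ satisfies \eqref{cond} for almost every $t\in[0,1]$.

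Under either hypothesis, $\phi=\bigoplus_i\psi_i$ with each $\psi_i$ acting on a separable space. Choose $t_i\in[0,1]$ so that $(\psi_i)_{t_i}$ satisfies \eqref{cond}. Proposition~\ref{basic}(1), applied to $\vartheta=\bigoplus_i\psi_i(e^{t_if}\,\cdot)$, gives $\bigoplus_i(\psi_i)_{t_i}\sim\phi$. So $\phi$ satisfies \eqref{cond}.

As $S$ was arbitrary, $\Gamma_f$ vanishes on the singular subspace of $\phi(f)$. That subspace therefore reduces $\pi(f)$, and $\pi(f)=\phi(f)$ on it. This proves (1).

(2) Put $A=\mu_\phi(F)$. By (1), $A^2=A$ on the singular subspace, so $A$ is the direct sum of a projection and an absolutely continuous operator. For $c>0$ the weight $w=1+(c-1)\chi_F$ gives
$$A\sim\phi^w(\chi_F)=g_c(A),\qquad g_c(s)=\frac{cs}{1+(c-1)s}.$$
Thus each level set of the multiplicity function of the absolutely continuous part is invariant, up to null sets, under every $g_c$. In the coordinate $\log(s/(1-s))$ on $(0,1)$, the maps $g_c$ are all the translations. Each level set is therefore null or conull, which proves (2).

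For the converse let $F$ be the upper half circle. Then $T_{\chi_F}\sim A_0$ by \cite{Ros65}. The map
$$\phi(f)=\bigl(f(i)q+f(-i)(I-q)\bigr)\oplus T_f^{(n)}$$
is $C^*$-extreme by Proposition~\ref{suff}, and $\mu_\phi(F)\sim q\oplus A_0^{(n)}$.
\end{proof}

We turn to conditions on the range. Write $\cT$ for the $C^*$-algebra generated by $\phi(C(X))$, and put $\cN=\cT''$. A unitary implementing $\phi^w\sim\phi$ need not belong to $\cN$, and the next lemma compensates for this.

\begin{lemma}\label{center}
Let $\phi$ be $C^*$-extreme.
\begin{enumerate}
\item For each strictly positive $w\in C(X)$ there is an automorphism $\alpha_w$ of $\cN$ with $\alpha_w\circ\phi=\phi^w$. It maps $\cT$ onto $\cT$ and fixes the center of $\cN$ pointwise.
\item If $p$ is a finite central projection of $\cN$, then $\phi$ is multiplicative on $p\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a unitary $U$ with $\phi^w=U^*\phi U$. The range of $\phi^w$ lies in $\cT$ and generates it, because
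$$\phi^w(1/w)=\phi(w)^{-1},\qquad\phi(f)=\phi(w)^{1/2}\phi^w(f/w)\phi(w)^{1/2}.$$
So $\alpha_w=U^*(\cdot)U$ is an automorphism of $\cT$ and of $\cN$.

If it moves the center, there is a nonzero central projection $p$ orthogonal to $q=\alpha_w(p)$. We have $\phi^w|_{q\cH}\sim\phi|_{p\cH}$. Proposition~\ref{basic}(1), with $\vartheta(f)=q\phi(wf)+(I-q)\phi(f)$, now gives
$$\phi\sim\phi|_{p\cH}\oplus\phi|_{(I-q)\cH}.$$
Since $p\le I-q$, some nonzero operator intertwines $\phi|_{q\cH}$ with $\phi|_{(I-q)\cH}$. This is impossible, as $q$ commutes with $\cN'$.

(2) By (1), the center-valued trace of $\cN p$ is invariant under $\alpha_w$. For real $f\in C(X)$, the trace of $p\phi^{e^{tf}}(f)$ is therefore independent of $t$. The derivative of this operator at $t=0$ is the positive operator $p(\phi(f^2)-\phi(f)^2)$. It has trace zero, so it vanishes.
\end{proof}

Say that a unital $C^*$-algebra $\cB\subseteq\cB(\cH)$ \emph{forces multiplicativity} if, for every $X$, each $C^*$-extreme point of $S_\cH(C(X))$ with range in $\cB$ is multiplicative. We call a $C^*$-algebra \emph{scattered} if each of its self-adjoint elements has countable spectrum; this agrees with the usual definition \cite{Hur}. The algebra $\cK^+$ is scattered, so part (2) below contains Gregg's theorem.

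\begin{theorem}\label{range}
\mbox{}
\begin{enumerate}
\item A von Neumann algebra forces multiplicativity if and only if it is finite.
\item A unital $C^*$-algebra containing $\cK$ forces multiplicativity if and only if it is scattered.
\item A unital $C^*$-algebra of type I forces multiplicativity in every unital representation if and only if all its primitive quotients are scattered.
\end{enumerate}
\end{theorem}

\begin{proof}
Denote the algebra by $\cB$.

(1) If $\cB$ is finite, so is $\cN$, and Lemma~\ref{center}(2) applies. Otherwise $\cB$ contains a nonunitary isometry $V$. By the Wold decomposition there is a map $\phi$ on $C(\T)$, of Toeplitz form, with $\phi(z^n)=V^n$ for $n\ge0$. It is $C^*$-extreme, has range in $\cB$, and is not multiplicative.

For the remaining parts we use the following observation.
\begin{itemize}
\item[$(*)$] If a unital positive map $\psi$ has range in a scattered algebra, and $\psi^w\sim\psi$ for every strictly positive $w\in C(X)$, then $\psi$ is multiplicative.
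\end{itemize}
Indeed, let $f\in C(X)$ be real with $\|f\|<\frac12$, and apply Lemma~\ref{avg} to $\psi$ and the countable set $S=\sigma(\psi(f))$. Here $E_t(S)=I$ for all $t$, so $\Gamma_f^*k=0$ for every $k$.

(2) Sufficiency follows from $(*)$. Suppose that $\cB$ is not scattered. An uncountable compact subset of $\mathbb R$ maps continuously onto $[0,1]$, so $\cB$ contains a self-adjoint $A$ with spectrum $[0,1]$. Write $A=A_1\oplus A_2$, where $A_1$ acts on a separable space and still has spectrum $[0,1]$.

Choose an increasing homeomorphism $\beta$ of $[0,1]$ which takes a set of full measure into a null set. Define a continuous function $\kappa:\T\to[0,1]$ by
$$\kappa(e^{i\pi s})=s,\qquad\kappa(e^{-i\pi s})=\beta(s)\qquad(0\le s\le1).$$
It is injective off a null set, so $\gamma(f)=f\circ\kappa$ maps $C[0,1]$ onto a weak$^*$ dense subalgebra of $L^\infty(\T)$. Both $A_1$ and $T_\kappa$ have essential spectrum $[0,1]$. By the Weyl--von Neumann theorem, we can identify the space of $A_1$ with $H^2$ so that $A_1-T_\kappa$ is compact. The map
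$$\phi(f)=T_{f\circ\kappa}\oplus f(A_2)$$
is $C^*$-extreme by Proposition~\ref{suff}, and it is not multiplicative. Since $\kappa$ is continuous, $T_{f\circ\kappa}-f(T_\kappa)$ is compact. Hence $\phi(f)\in f(A)+\cK\subseteq\cB$.

(3) Every irreducible image of $\cB$ contains the compact operators, so necessity follows from (2).

For sufficiency, let $\phi$ be $C^*$-extreme with range in an image of $\cB$. Then $\cT$ is of type I. Each irreducible image of $\cT$ is a quotient of a subalgebra of an irreducible image of $\cB$ \cite[2.10.2]{Dix}, and is therefore scattered. Suppose that the ideal $\cJ$ of $\cT$ generated by the operators $\phi(fg)-\phi(f)\phi(g)$ is nonzero. Being of type I, it contains a nonzero ideal $\cI$ with Hausdorff spectrum \cite[4.4.5]{Dix}. Choose an irreducible representation $\omega$ of $\cT$ with $\omega(\cI)\neq0$, and put $\psi=\omega\circ\phi$.

Fix a strictly positive $w\in C(X)$. The automorphisms $\alpha_{w^{1/n}}$ converge to the identity pointwise in norm on $\cT$. So for $\alpha=\alpha_{w^{1/n}}$ with $n$ large, $\omega\circ\alpha$ is also nonzero on $\cI$. We claim that $\omega\circ\alpha\sim\omega$. If not, the Hausdorff property gives an open neighborhood of $\omega$ disjoint from its image under $\alpha$. The corresponding ideal $\cI_0\ne0$ satisfies $\cI_0\,\alpha(\cI_0)=0$. Then $\alpha$ moves the central projection of $\cN$ onto $[\cI_0\cH]$, contrary to Lemma~\ref{center}.

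Thus $\psi^{w^{1/n}}\sim\psi$, and iteration gives $\psi^w\sim\psi$. By $(*)$, $\psi$ is multiplicative. So $\omega(\cJ)=0$, a contradiction.
\end{proof}

\begin{remark}
The map in the proof of (1) also answers the question at the end of \cite{GMR}. That question asks for a nonmultiplicative map into a type III algebra $\cB$ which is extreme with coefficients and unitaries in $\cB$. Suppose that \eqref{comb} holds with $t_i\in\cB$. From $t_i^*\psi_i(f)t_i=PDf|_\cH$ and $z|_\cH=V$ we get
$$V^*t_i^*t_iV=t_i^*t_i,\qquad\psi_i(z^n)=W^n\quad(n\ge0),\qquad\text{where }W=t_iVt_i^{-1}.$$
So $W$ is an isometry. Let $u$ and $v$ be the polar parts of $t_i\lim_nV^nV^{*n}$ and $(t_i^*)^{-1}(I-VV^*)$. Then $u$ intertwines the unitary parts of $V$ and $W$, and $v$ maps $\ker V^*$ onto $\ker W^*$. Hence $u+\sum_{n\ge0}W^nvV^{*n}$ is a unitary in $\cB$ which implements $\psi_i\sim\phi$.
\end{remark}

By Theorem~\ref{range}, nonmultiplicative $C^*$-extreme maps appear as soon as one self-adjoint operator with uncountable spectrum is adjoined to $\cK^+$. We now determine all such maps whose range is commutative modulo $\cK$.

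The irreducible case is the main difficulty, since the circle and its Hardy space have to be recovered from factorization and compactness alone. Steps 3 and 5 below are modeled on the analysis of Schmidt pairs by Adamjan, Arov and Krein \cite{AAK}, and Step 6 on Wermer's embedding theorem \cite{Wer}. Hankel operators associated with a given uniform algebra were studied in \cite{CMNX}.

\begin{lemma}\label{irr}
Let $Z$ be an abelian von Neumann algebra on $\cG$ with commutant $M$, and let $C$ be a weak$^*$ dense unital $C^*$-subalgebra of $Z$. Let $P$ be the projection onto a subspace $\cH$ with $\dim\cH>1$. Suppose that
\begin{enumerate}[(a)]
\item the $C^*$-algebra $\cR$ generated by $Z$ and $P$ is irreducible;
\item $\cH$ has factorization;
\item the operators $PfP$, $f\in C$, commute modulo the compact operators.
\end{enumerate}
Then some unitary from $\cG$ onto $L^2(\T)$ carries $Z$ onto $L^\infty(\T)$ and $\cH$ onto $H^2$.
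\end{lemma}

\begin{proof}
The algebra $P\cR P$ is irreducible on $\cH$ and is generated by $PZP$. So the operators in (c) do not all commute. Hence $\cR$ contains a nonzero compact operator, and therefore all compact operators. Let
$$\cA=\{a\in M:a\cH\subseteq\cH\},$$
a weakly closed unital algebra.

We will use first order perturbation theory in the following form. If a norm differentiable family of self-adjoint operators has an isolated eigenvalue $\lambda$ of finite multiplicity at $t=0$, then the nearby eigenvalues are $\lambda+t\beta+o(t)$, where $\beta$ runs over the eigenvalues of the derivative compressed to the eigenspace.

\medskip\noindent
\textbf{Step 1.} \emph{A contraction in $\cA$ with an eigenvalue of modulus one is a scalar, and $\cA+\cA^*$ is strongly dense in $M$.}

Let $a\in\cA$ be a contraction with eigenvalue $\lambda$, $|\lambda|=1$. By the mean ergodic theorem, the orthogonal projection onto $\ker(a-\lambda)$ belongs to $\cA$. It commutes with $Z$ and $P$, so it is the identity.

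Let $x=x^*\in M$, and choose unitaries $u_t\in M$ with $u_te^{tx}\cH=\cH$. The projection $u_t^*Pu_t$ onto $e^{tx}\cH$ tends to $P$ in norm as $t\to0$. So $\|u_tr-ru_t\|\to0$ for all $r\in\cR$. Taking for $r$ the projection onto a unit vector $y$, we can multiply the $u_t$ by scalars so that $u_ty\to y$. Then $u_try\to ry$ for all $r\in\cR$, so $u_t\to1$ strongly. Now $u_te^{tx}\in\cA$ and $u_te^{-tx}\in\cA^*$, and
$$(u_te^{tx}-u_te^{-tx})/2t\to x\quad\text{strongly}.$$

\medskip\noindent
\textbf{Step 2.} \emph{A Hankel operator with isolated singular values.}

For $f\in Z$ put $R_f=\Gamma_f^*\Gamma_f-\Gamma_{f^*}^*\Gamma_{f^*}$. This is the commutator of $Pf|_\cH$ with its adjoint, so it is compact for $f\in C$. It is nonzero for some $f\in C$, and $R_{f^*}=-R_f$. Thus for $d=1$, at least, there is an $f\in C$ such that $R_f$ is positive definite on a subspace $\cV$ of dimension $d$.

Given any such $f$ and $d$, scale $f$ so that $\ip{R_fh}{h}\ge\|h\|^2$ on $\cV$. Let $Q$ be the projection onto the closed subspace
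$$\cL=\{(h,f^*h-h'):h,h'\in\cH\}\subseteq\cG\oplus\cG.$$
Let $M$ act diagonally on $\cG\oplus\cG$. For $a\in\cA$ we have $a\cL\subseteq\cL$, with equality if $a\cH=\cH$. For a row $\Phi=(f_1,f_2)$ with entries in $Z$, define
$$\Lambda=P^\perp\Phi Q:\cG\oplus\cG\to\cG.$$

Take $\Phi=(f,0)$. For $\ell=(h,f^*h-h')\in\cL$,
$$\|\Lambda\ell\|^2=\|\Gamma_{f^*}h\|^2+\ip{R_fh}{h},\qquad\|\ell\|^2\ge\|\Gamma_{f^*}h\|^2+\|h\|^2,$$
with equality in the second formula when $h'=Pf^*h$. Since $R_f$ is compact and $\|\Gamma_{f^*}\|\le\|f\|$, the essential norm satisfies
$$\|\Lambda\|_e^2\le\frac{\|f\|^2}{1+\|f\|^2}<1.$$
On the other hand, $\|\Lambda\ell\|\ge\|\ell\|$ when $h\in\cV$ and $h'=Pf^*h$. So $\Lambda$ has at least $d$ singular values above $\|\Lambda\|_e$, counted with multiplicity.

\medskip\noindent
\textbf{Step 3.} \emph{Let $\cL$ be as in Step 2 and let $\Phi$ be any row over $Z$. Let $s>\|\Lambda\|_e$ be a singular value, and put $\cE=\ker(\Lambda\Lambda^*-s^2)\subseteq\cH^\perp$. There is a column $g$ with entries in $Z$, isometric on $[M\cE]$, such that $\Lambda^*k=sgk$ for $k\in\cE$.}

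Take $x$ and $u_t$ as in Step 1. The projections $P_t=u_t^*Pu_t$ and $Q_t=u_t^*Qu_t$ have ranges $e^{tx}\cH$ and $e^{tx}\cL$. They are therefore norm differentiable, with derivatives at $0$ equal to
$$P^\perp xP+PxP^\perp\quad\text{and}\quad Q^\perp xQ+QxQ^\perp.$$
Put $\Lambda_t=P_t^\perp\Phi Q_t=u_t^*\Lambda u_t$. For $k\in\cE$ put $\ell=s^{-1}\Lambda^*k$, so that $Q\Phi^*k=s\ell$ and $P^\perp\Phi\ell=sk$. Since $\Phi x=x\Phi$, the derivative $\dot\Lambda$ at $0$ satisfies
\begin{align*}
\ip{\dot\Lambda\ell}{k}&=\ip{\Phi Q^\perp x\ell}{k}-\ip{\Phi\ell}{Pxk}\\
&=\ip{x\ell}{\Phi^*k-s\ell}-\ip{\Phi\ell-sk}{xk}\\
&=s\bigl(\ip{xk}{k}-\ip{x\ell}{\ell}\bigr).
\end{align*}
The derivative of $\ip{\Lambda_t\Lambda_t^*k}{k}$ at $0$ is $2s$ times this number. It vanishes by perturbation theory, because the spectrum of $\Lambda_t\Lambda_t^*$ is constant.

Hence $\ip{xk}{k}=\ip{x\ell}{\ell}$ for all $x\in M$ and $k\in\cE$. By polarization, $xk\mapsto x\ell$ extends to an isometry on $[M\cE]$. Extend it by zero on the orthogonal complement. The resulting operator $g$ intertwines the actions of $M$, so its entries lie in $M'=Z$.

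\medskip\noindent
\textbf{Step 4.} \emph{If $s=\|\Lambda\|>\|\Lambda\|_e$, then $\cE$ contains a cyclic vector for $Z$. Consequently $M=Z$.}

Let $\Sigma$ be the unit sphere of $\cE$. For $k\in\Sigma$ the set
$$O(k)=\Sigma\cap\{ak:a\in\cA,\ \|a\|\le1\}$$
is compact and contains $k$, and $k'\in O(k)$ implies $O(k')\subseteq O(k)$. By Zorn's lemma, choose $k$ with $O(k)$ minimal.

Let $e\in M$ be the projection onto $[Zk]$, and put $b=e+\frac12(1-e)$. Choose a unitary $u\in M$ with $ub\cH=\cH$. The operator $b$ fixes both $k$ and $\ell=gk$. Therefore
$$u\ell=ub\ell\in\cL,\qquad uk=ub^{-1}k\in\cH^\perp,\qquad\ip{\Lambda u\ell}{uk}=\ip{\Phi\ell}{k}=\|\Lambda\|.$$
It follows that $ubk=uk\in\Sigma$, and so $ubk\in O(k)$. By minimality, $aubk=k$ for some contraction $a\in\cA$. Step 1 gives $aub=1$, which forces $e=1$.

An abelian von Neumann algebra with a cyclic vector is maximal abelian. So Step 2, with $d=1$, yields $M=Z$.

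\medskip
From now on $\cA$ is commutative. The formula $S_a=P^\perp a|_{\cH^\perp}$ defines a representation of $\cA$ on $\cH^\perp$.

\medskip\noindent
\textbf{Step 5.} \emph{The operators $S_a$, $a\in\cA$, have a common eigenvector.}

It suffices to find a nonzero finite dimensional invariant subspace. Since $Z$ does not commute with $P$, Step 1 gives $c\in\cA$ with $\Gamma_{c^*}\ne0$. The range of $\Gamma_{c^*}$ is invariant, because $S_a\Gamma_{c^*}h=\Gamma_{c^*}ah$. So we may assume that its dimension is at least two.

Then $R_{c^*}=\Gamma_{c^*}^*\Gamma_{c^*}$ is positive definite on a two dimensional subspace. By Kaplansky's density theorem, so is $R_f$ for some $f\in C$. Step 2 now provides a $\Lambda$ with at least two singular values above $\|\Lambda\|_e$, counted with multiplicity.

We can make two of them distinct. Suppose that the space $\cE$ belonging to $s=\|\Lambda\|$ has dimension at least two. Replace $\Phi$ by $\Phi+t\xi g^*$, where $\xi=\xi^*\in Z$. The derivative of $\Lambda\Lambda^*$ at $t=0$ has quadratic form $2s\ip{\xi k}{k}$ on $\cE$. Since $\cE$ contains a cyclic vector for $Z$, we can choose $\xi$ whose compression to $\cE$ is not scalar. For small $t\ne0$ the top singular value then splits, and the resulting values stay above the essential norm.

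We may thus apply Step 3 to a singular value $s$ with $\|\Lambda\|_e<s<\|\Lambda\|$. Choose a unit vector $k$ in the corresponding space $\cE$, and put
$$\ell=gk,\qquad Y_+=[\cA k],\qquad Y_-=[\cA^*k]\subseteq\cH^\perp.$$
For $a\in\cA$, the invariance of $\cH$ and $\cL$ gives
$$\Lambda gak=P^\perp a\Phi\ell=sP^\perp ak,\qquad\Lambda^*a^*k=Qa^*\Phi^*k=sQga^*k.$$
The second identity shows that $\|\Lambda^*|_{Y_-}\|\le s$. Hence $Y_-\ne\cH^\perp$.

The first identity shows that $P^\perp|_{Y_+}=s^{-1}\Lambda g|_{Y_+}$ has essential norm less than one. So $Y_0=Y_+\cap\cH^\perp$ is finite dimensional, and $P$ is bounded below on $Y_+\ominus Y_0$. As $PY_-=0$, the sum $Y_++Y_-$ is closed. By Step 1 it equals $[Zk]$, which is $e\cG$ for a projection $e\in Z$.

We claim that $e=1$. Put $b=e+\frac12(1-e)$, and choose a unitary $u\in Z$ such that $a=ub$ satisfies $a\cH=\cH$. On $e\cG$ we have $a=u=(a^*)^{-1}$. Since $a$ preserves $Y_+$ and $(a^*)^{-1}$ preserves $\cH^\perp$, the contraction $a$ acts isometrically on $Y_0$. This space is finite dimensional and contains $k$. By Step 1, $a$ is a scalar of modulus one, so $e=1$.

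Thus $\cG=Y_++Y_-$, and so $\cH^\perp=Y_0+Y_-$. The space $\cH^\perp\ominus Y_-$ is therefore nonzero and finite dimensional. It is invariant under every $S_a$, because $Y_-$ is invariant under $S_a^*=a^*|_{\cH^\perp}$.

\medskip\noindent
\textbf{Step 6.} \emph{There are a unitary $z\in Z$ and a unit vector $h_0\in\cH$, cyclic for $Z$, with $z\cH=\cH\ominus\C h_0$.}

Let $v\in\cH^\perp$ be any unit vector with $S_av=m(a)v$ for a character $m$ of $\cA$, and put $\cA_m=\ker m$. Then $\cA_mv\subseteq\cH$ and $\cA^*v\subseteq\cH^\perp$. By Step 1, $[Zv]=[\cA_mv]\oplus[\cA^*v]$. This space is invariant under $P$, so by (a)
\begin{equation}\label{dec}
[Zv]=\cG,\qquad\cH=[\cA_mv],\qquad\cH^\perp=\C v\oplus[\cA_m^*v].
\end{equation}
The formula $J\xi v=\xi^*v$, $\xi\in Z$, defines an antiunitary involution with $J\xi J=\xi^*$ and $J\cH=\cH^\perp\ominus\C v$. Hence $P^\perp-JPJ$ has rank one, and $\cH^\perp$ satisfies all the hypotheses of the lemma. Its algebra is $\cA^*$.

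Apply Step 5 and \eqref{dec} to $\cH^\perp$. We obtain a unit vector $h_0\in\cH$ and a character $m'$ of $\cA$ with
$$Pa^*h_0=\overline{m'(a)}h_0,\qquad[Zh_0]=\cG,\qquad\cH=\C h_0\oplus[\cA_{m'}h_0].$$

We can arrange that $m=m'$. Indeed, applying $J$ to the first equation shows that $S_aJh_0\in m'(a)Jh_0+\C v$. If $m\ne m'$, choose $c\in\cA$ with $m(c)=0$ and $m'(c)=1$. Then $v'=S_cJh_0$ is nonzero, and
$$S_av'=S_cS_aJh_0=m'(a)v'.$$
So we replace $v$ by $v'/\|v'\|$.

Now the vector states of $v$ and $h_0$ agree on $\cA$, and hence on $Z$. The map $\xi v\mapsto\xi h_0$ therefore extends to a unitary $z\in M=Z$. By \eqref{dec}, $z\cH=[\cA_mh_0]=\cH\ominus\C h_0$.

\medskip\noindent
\textbf{Step 7.} \emph{Conclusion.}

The vectors $z^nh_0$, $n\in\mathbb Z$, are orthonormal, and $h_0$ is cyclic for $Z$. So $z^n\to0$ weakly as $|n|\to\infty$. Hence $z^nrz^{-n}\to0$ strongly for every compact operator $r$.

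Let $\cH'$ be either $\bigcap_nz^n\cH$ or $[\bigcup_nz^n\cH]$, and let $P'$ be its projection. Then $P'$ is the strong limit of $z^nPz^{-n}$ as $n\to\infty$ or $n\to-\infty$, respectively. Conjugating the commutators in (c) by $z^n$, we see that the compressions of $C$ to $\cH'$ commute. The same then holds for $Z$.

Each $a\in\cA$ leaves $\cH'$ invariant, and we have just seen that $a|_{\cH'}$ is normal. For $h\in\cH'$ this gives
$$\|P'a^*h\|=\|ah\|=\|a^*h\|,$$
so $a^*h\in\cH'$. By Step 1, $\cH'$ is invariant under $Z$. It is also invariant under $P$. By (a), the intersection is zero and the union is dense.

Thus $(z^nh_0)_{n\in\mathbb Z}$ is an orthonormal basis of $\cG$, and the vectors with $n\ge0$ span $\cH$. Identify it with the standard basis of $L^2(\T)$. Then $\cH=H^2$, and the abelian algebra $Z$ contains $L^\infty(\T)$, hence equals it.
\end{proof}

This brings us to the main result.

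\begin{theorem}\label{main}
Let $\phi:C(X)\to\cB(\cH)$ be unital and positive, and suppose that $\phi(f)\phi(g)-\phi(g)\phi(f)$ is compact for all $f,g\in C(X)$. Then $\phi$ is $C^*$-extreme if and only if
$$\phi\sim\rho\oplus\bigoplus_j\tau_{\gamma_j}^{(n_j)},$$
where $\rho$ is a unital $*$-homomorphism, the $\tau_{\gamma_j}$ are Toeplitz maps with mutually singular measures $\nu_{\gamma_j}$, and each $n_j$ is finite.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{suff}. Let $\phi$ be $C^*$-extreme. The commutator ideal $\cJ$ of $\cT$ consists of compact operators. Its action on $[\cJ\cH]$ is therefore a direct sum of irreducible representations, each with finite multiplicity, and these extend uniquely to $\cT$. Thus
$$\phi=\rho\oplus\bigoplus_j\phi_j^{(n_j)},$$
where the $\phi_j$ are irreducible and pairwise inequivalent, with noncommutative ranges, and the $n_j$ are finite. The summand $\rho$ acts on $[\cJ\cH]^\perp$ and has commutative range. The projection onto this subspace is central and abelian in $\cN$, so $\rho$ is multiplicative by Lemma~\ref{center}(2).

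Let $\phi'$ be one of the $\phi_j$, or the direct sum of two distinct ones. Denote its space by $\cH'$ and its minimal dilation by $\pi'$. We claim that $\cH'$ has factorization. Write $\phi=\phi'\oplus\phi''$. Let $b$ be invertible in the commutant of $\pi'$, and let $\psi$ be the compression of $\pi'$ to $b\cH'$. Proposition~\ref{basic}, applied to $b\oplus1$, gives
$$\psi\oplus\phi''\sim\phi'\oplus\phi''.$$
As a summand of $\phi$, the map $\psi$ is a direct sum of a homomorphism and copies of the $\phi_j$. Counting the finite multiplicities shows that $\psi\sim\phi'\oplus\rho'$ with $\rho'$ multiplicative. The space $\cV\subseteq b\cH'$ of $\rho'$ is invariant under $\pi'$, and hence so is $b^{-1}\cV\subseteq\cH'$. Since $\phi'$ has no multiplicative summand, $\cV=0$. So $\psi\sim\phi'$, and uniqueness of the minimal dilation proves the claim.

In the dilation of $\phi_j$, a projection commuting with $Z$ and $P$ reduces $\phi_j$, and by minimality it is $0$ or $1$. Lemma~\ref{irr} therefore applies, and we may assume that $\phi_j=\tau_{\gamma_j}$.

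It remains to prove mutual singularity. Suppose that $\nu_{\gamma_1}$ and $\nu_{\gamma_2}$ are not mutually singular. Let $Z$ and $M$ now refer to the dilation of $\phi_1\oplus\phi_2$ on $L^2(\T)\oplus L^2(\T)$. Then $M$ contains a positive invertible operator that is not block diagonal. By the claim, this operator is $a^*a$ for some $a\in M$ preserving $H^2\oplus H^2$. So $a$ has a nonzero off-diagonal entry $c$. After interchanging the indices if necessary,
$$cH^2\subseteq H^2,\qquad\xi_2c=c\xi_1\quad\text{for all }\xi_1\oplus\xi_2\in Z.$$
Here $cH^2\ne0$, because $[L^\infty H^2]=L^2$.

Choose a unitary $z\oplus\theta\in Z$ whose first component is the coordinate function. By Beurling's theorem,
$$[z^ncH^2:n\ge0]=\theta_0H^2$$
for an inner function $\theta_0$. This space is invariant under $\theta$, since $\theta c=cz$. So $\theta$ is inner.

The closure of the range of $c$ is invariant under $L^\infty$ and contains $\theta_0$, so $c$ has dense range. Consequently $\xi_1=0$ implies $\xi_2=0$. Subtracting from $\xi_1\oplus\xi_2$ a Borel function of $z\oplus\theta$ with the same first component, we find that $\xi_2=\xi_1\circ\theta$. In particular, $\gamma_2(f)=\gamma_1(f)\circ\theta$, and $\theta$ generates $L^\infty(\T)$ as a von Neumann algebra.

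Multiplication by a nonconstant inner function $\theta$ on $L^2(\T)$ is a bilateral shift of multiplicity $\dim(H^2\ominus\theta H^2)$. This dimension must be one, so $\theta$ is a M\"obius transformation. The unitary $h\mapsto(\theta')^{1/2}\,h\circ\theta$ of $L^2(\T)$ maps $H^2$ onto itself and intertwines $\gamma_1$ with $\gamma_2$. Hence $\phi_1\sim\phi_2$, a contradiction.
\end{proof}

\begin{remark}
A map of the form given in Theorem~\ref{main} satisfies the compactness hypothesis exactly when, for all $f$ and $g$, the commutators of $T_{\gamma_j(f)}$ and $T_{\gamma_j(g)}$ are compact and their norms vanish at infinity in $j$. Compact commutators of Toeplitz operators were characterized by Gorkin and Zheng \cite{GZ}. The range of a Toeplitz map contains self-adjoint operators whose spectrum is a nontrivial interval, so for maps into $\cK^+$ only $\rho$ survives.

Theorems~\ref{range} and~\ref{main} do not settle the range problem for every $C^*$-algebra. For instance, we do not know whether an irreducibly represented UHF algebra forces multiplicativity.
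\end{remark}

We finish by showing that the countability assumption in Theorem~\ref{spec} cannot be removed. The construction adjoins functions by transfinite recursion, in the manner of Cole's extensions of uniform algebras \cite{Cole}.

\begin{example}\label{nonsep}
Let $A$ be any positive contraction on a nonzero separable Hilbert space. We construct a $C^*$-extreme map $\phi\in S_\cH(C(X))$, with $\dim\cH\le2^{\aleph_0}$, and a clopen set $F\subseteq X$ such that $A$ is a direct summand of $\mu_\phi(F)$.

Represent $A$ as multiplication by a function $0\le\lambda\le1$ on $L^2(Y,\nu)$, where $\nu$ is a probability measure. Give $\Omega_0=Y\times\{0,1\}$ the measure $\lambda\,d\nu$ on $F_0=Y\times\{1\}$ and $(1-\lambda)\,d\nu$ on the complement. Let $\cH_0\subseteq L^2(\Omega_0)$ consist of the functions of the first variable. The compression of $\chi_{F_0}$ to $\cH_0$ is $A$.

Define probability spaces $\Omega_\alpha$ and subspaces $\cH_\alpha\subseteq L^2(\Omega_\alpha)$ for $\alpha\le\omega_1$ as follows. Let $G_\alpha$ be the additive group of real functions in $L^\infty(\Omega_\alpha)$, with the discrete topology. Give its compact dual $\widehat G_\alpha$ the Haar measure, and let $\hat u$ be the character defined by $u\in G_\alpha$. Put
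$$\Omega_{\alpha+1}=\Omega_\alpha\times\widehat G_\alpha,\qquad\cH_{\alpha+1}=\bigoplus_{u\in G_\alpha}e^u\hat u\,\cH_\alpha.$$
At a limit ordinal take the product of all preceding factors, and the closed union of the preceding subspaces. Let $\Omega=\Omega_{\omega_1}$ and $\cH=\cH_{\omega_1}$. By induction, each $L^2(\Omega_\alpha)$ has cardinality $2^{\aleph_0}$. Write $L^\infty(\Omega)=C(X)$, and let $\phi$ be compression to $\cH$. Since $1\in\cH$, this dilation is minimal, and $M=L^\infty(\Omega)$.

Every real $u\in L^\infty(\Omega)$ belongs to some $G_\alpha$ with $\alpha<\omega_1$. The function $e^u\hat u$ permutes the summands of $\cH_{\alpha+1}$. By induction it maps every later $\cH_\beta$ onto itself, so
$$e^u\hat u\,\cH=\cH.$$
Now let $0\le D\in L^\infty(\Omega)$, with $D^{1/2}$ bounded below on $\cH$. Testing on the vectors $e^u\hat u\in\cH$ gives a constant $c>0$ with $\int De^{2u}\ge c\int e^{2u}$ for all $u$. Hence $D\ge c$, and $D^{1/2}=e^u$ for some $u$. The unitary $\hat u\in M$ then carries $D^{1/2}\cH$ onto $\cH$. Therefore $\phi$ is $C^*$-extreme.

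The conditional expectation onto $L^2(\Omega_\alpha)$ maps $\cH_{\alpha+1}$ onto $\cH_\alpha$. By induction, the conditional expectation onto $L^2(\Omega_0)$ maps $\cH$ onto $\cH_0$. Thus $L^2(\Omega_0)\ominus\cH_0$ is orthogonal to $\cH$. If $F\subseteq X$ is the clopen set corresponding to $F_0$, it follows that $\mu_\phi(F)h=Ah$ for $h\in\cH_0$.

For $A=\frac12I$ the operator $\mu_\phi(F)$ has the eigenvalue $\frac12$. By the spectral condition of \cite{Gr}, every point of $(0,1)$ is then an eigenvalue. So this alternative in Gregg's theorem does occur, and the least dimension in which it occurs is $2^{\aleph_0}$.
\end{example}

\end{document}
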